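\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\uN}{\underline{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Ber}{\mathrm{Ber}}
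\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Veblen's problem in prime characteristic]
{On Veblen's problem for tensor fields in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the invariant linear operators between modules of tensor fields over the Lie superalgebra $\mathfrak{vect}(m;\underline{N}|k)$ in characteristic $p$, which settles a conjecture of Bouarroudj and Leites.
We also determine, in every dimension, the invariant bilinear operators of order at least four when $k=0$ and $p\geq5$, and the natural linear operators between tensor bundles on smooth varieties.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Veblen's problem \cite{Ve} asks for the differential operators between tensor fields that keep their form under all changes of coordinates.
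Algebraically, these are the homomorphisms between the tensor modules $T(V)$ over the Lie algebra of vector fields, where the fiber $V$ is a module over the general linear Lie algebra.
In characteristic $0$ the only linear operator of positive order between irreducible tensor fields is the exterior differential $d$, by the work of Rudakov \cite{Ru}, Terng \cite{Te} and Kirillov \cite{Ki}.
Bernstein-Leites \cite{BeL} treated supermanifolds.
The bilinear operators were classified by Grozman \cite{Gr}, who showed in particular that their order is at most three.

In characteristic $p$ there are operators of arbitrarily high order.
Bouarroudj-Leites \cite{BoL} studied the problem for the Lie superalgebra $\mathfrak{vect}(m;\uN|k)$ of vector fields in $m$ divided power variables of heights $\uN=(N_1,\ldots,N_m)$ and $k$ odd variables.
They pointed out an analogue $\int$ of the Berezin integral, and conjectured that $d$ and $\int$ are the only nonscalar invariant operators between tensor modules with irreducible fibers.
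In dimension one they also found new series of bilinear operators.
The completeness of their list rests on a computer calculation for orders at most $20$ and primes at most $19$.

The closest earlier results concern simple modules.
For $k=0$, the reducible tensor modules with irreducible fibers were described by Krylyuk (cf.~\cite{BoL}), Shen \cite{Sh}, Nakano \cite{Na} and Holmes \cite{Ho}, under various assumptions on $p$, $\uN$ and the fiber.
Some cases of part (1) of the theorem below can be extracted from these descriptions.
For simple modules in the super case, see the recent preprint \cite{JW}.
Severitt \cite{Se} used the de Rham complex and Cartier's theorem to describe the simple modules of the automorphism group schemes of truncated polynomial rings.
In contrast, we know of no classification result for bilinear operators beyond dimension one.

One difficulty in characteristic $p$ is that modules over the general linear Lie algebra are not completely reducible, and that irreducible ones need not have a highest weight.
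We avoid weights by allowing the coefficients of a vector field to depend on the points at which the tensor fields are evaluated.
This gives relations with integer coefficients that are valid for all fibers, so that the prime enters mainly through the divisibility of binomial coefficients.
The outcome is as follows.

\begin{thmA}
Assume that all fibers are irreducible.
\begin{enumerate}
\item Every nonzero invariant operator $T(V)\to T(U)$ of positive order is the exterior differential or the Berezin integral, provided that $V$ is restricted, or that $k=0$ and $p^{N_i}>2$ for all $i$.
\item For all other $(p,\uN,k)$ there exist further operators, with non-restricted fibers. Each of them is the differential of a de Rham module (cf.~Definition \ref{defn:dR}).
\item If $k=0$ and $p\geq5$, every invariant bilinear operator of order at least $4$ is, up to dualization, a sum of products of $\int$ with invariant linear operators, unless $m=1$. For $m=1$ one has to add the forms $\Theta_q$ of \S\ref{sec:theta} and their compositions with $d$ (cf.~Theorem \ref{thm:bi}).
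\end{enumerate}
\end{thmA}

Thus the conjecture of Bouarroudj and Leites holds for restricted fibers, and for all fibers if $k=0$ and $p^{N_i}>2$ for all $i$.
In the remaining cases it is false if $d$ means the differential on the usual differential and integral forms, and true if $d$ is allowed to act on pseudoforms.
Part (3) is the analogue of Grozman's bound on the order.
For $m=1$ and $p\geq5$ it proves that the list in \cite{BoL} is complete in all orders at least $4$.
We do not list the bilinear operators of order at most $3$, and we do not treat bilinear operators for $p\leq3$ or $k>0$.

Our description of linear operators is in fact valid for arbitrary fibers.
This allows an induction along the Frobenius morphism, which solves the linear Veblen problem for smooth varieties (Theorem \ref{thm:var}).
For $p>2$, all natural operators between tensor bundles are generated by bundle maps, $d$, the Cartier operator and the Frobenius pull-back.

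\subsection{}
Section 2 recalls tensor modules and symbols.
In Section 3 we construct first order operators from modules over a Weyl-Clifford algebra, and show that the construction is universal.
In Section 4 we treat higher orders and prove parts (1) and (2) of the main theorem.
In Section 5 we prove part (3).
In Section 6 we pass to smooth varieties.

\section{Preliminaries}
\subsection{Vector fields}
Let $\KK$ be an algebraically closed field of characteristic $p>0$, and let $n=m+k\geq1$.
The indices $1,\ldots,m$ are even and the indices $m+1,\ldots,n$ are odd.
A bar denotes parity, and $\ep_{ij}=(-1)^{\bar\imath\bar\jmath}$.
Put $\tau_i=p^{N_i}-1$ for even $i$ and $\tau_i=1$ for odd $i$.
Let $\cO$ be the supercommutative algebra with basis
\[
x^{(c)}=x_1^{(c_1)}\cdots x_n^{(c_n)},\qquad 0\leq c_i\leq\tau_i,
\]
where $x_i^{(a)}x_i^{(b)}=\binom{a+b}{a}x_i^{(a+b)}$ for even $i$, and $x_i^2=0$ for odd $i$.
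It is graded by $|c|=\sum c_i$.
Let $\pd_i$ be the derivation with $\pd_ix_j^{(a)}=\delta_{ij}x_j^{(a-1)}$.
We write $f_{,j}=(-1)^{\bar\jmath(\bar f+1)}\pd_jf$ for the right derivative.

The Lie superalgebra $W=\mathfrak{vect}(m;\uN|k)=\bigoplus_i\cO\pd_i$ is graded by $W_e=\bigoplus_i\cO_{e+1}\pd_i$.
The subalgebra $\fg=W_0\cong\mathfrak{gl}(m|k)$ has basis $E_{ji}=x_j\pd_i$, and we denote its enveloping algebra by $\cU$.
A $\fg$-module is \textit{restricted} if $E_{ji}^p=\delta_{ij}E_{ji}$ on it whenever $\bar\imath=\bar\jmath$.

Modules are supermodules and homomorphisms are even.
We identify modules that differ by a change of parity, so odd operators are covered as well.
If $p=2$, an odd variable is the same as an even variable of height one. In this case we forget the parity.

\subsection{Tensor modules}
For a $\fg$-module $V$, the \textit{tensor module} $T(V)$ is $\cO\otimes V$ with the action
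\begin{equation}\label{eq:L}
L_{f\pd_i}=f\pd_i+\sum_jf_{,j}E_{ji}.
\end{equation}
Here $E_{ji}$ acts on $V$ and supercommutes with operators on $\cO$. Put
\[
K_{ji}=E_{ji}-\ep_{ii}\delta_{ij},\qquad KV=\sum_{i,j}K_{ji}V.
\]
Let $\Ber$ be the one-dimensional module on which all $K_{ji}$ vanish.
Then $KV$ is a submodule, and $V/KV$ is a direct sum of copies of $\Ber$.
In particular, $KV=V$ if $V$ is irreducible and $V\not\cong\Ber$.

On $T(\Ber)$ we have $L_{f\pd_i}(g)=\pm\pd_i(fg)$.
Hence the coefficient of $x^{(\tau)}$ is an invariant functional.
It defines the \textit{Berezin integral}
\[
\textstyle\int:T(\Ber)\to\KK\subset T(\KK).
\]
Note that $x^{(\tau)}$ spans the $\fg$-module $\Ber^*$.

\subsection{Symbols}
Let $M$ be $T(V)$ or $T(V_1)\otimes T(V_2)$.
An \textit{invariant operator} is a $W$-homomorphism $D:M\to T(U)$.
The \textit{symbol} of a linear map $D:M\to T(U)$ is its composition with the evaluation $T(U)\to U$ at the origin.
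The following lemma is standard.

\begin{lem}\label{lem:symbol}
Taking symbols identifies the invariant operators $M\to T(U)$ with the $\fg$-homomorphisms $M\to U$ that vanish on $W_{\geq1}M$.
\end{lem}
\begin{proof}
The symbol of an invariant operator has these properties by \eqref{eq:L}.
Since $\pd_i^{\tau_i+1}=0$ on $M$, Taylor's formula shows that each linear map $\sigma:M\to U$ is the symbol of a unique $D$ commuting with all $\pd_i$.
Suppose that $\sigma$ has the stated properties, and let $X\in W_e$ with $e\geq0$.
By induction on $e$, the map $L_XD-DL_X$ supercommutes with all $\pd_i$.
Its symbol is zero, so it is zero.
\end{proof}

We say that $D$ has \textit{order} $r$ if its symbol vanishes outside polynomial degree $r$.
By Lemma \ref{lem:symbol}, every invariant operator is a sum of invariant operators of orders $0,1,2,\ldots$.
Linear operators of order $0$ are the maps induced by $\fg$-homomorphisms of the fibers.

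\section{Construction of first order operators}
Differential forms, integral forms and the pseudoforms of Bernstein-Leites are all modules over the algebra generated by the differentials of the coordinates and the contractions.
In this section we show that this algebra accounts for every operator of order one.

\subsection{De Rham modules}
Let $\cC$ be the $\ZZ$-graded algebra generated by elements $\psi_a$ of degree $1$ and $\eta_a$ of degree $-1$, both of parity $\bar a$, subject to
\[
\psi_a\psi_b=-\ep_{ab}\psi_b\psi_a,\qquad
\eta_a\eta_b=-\ep_{ab}\eta_b\eta_a,\qquad
\eta_a\psi_b+\ep_{ab}\psi_b\eta_a=\delta_{ab}.
\]
Call $a$ \textit{bosonic} if $a$ is odd or $p=2$.
The pair $\psi_a,\eta_a$ generates a Weyl algebra if $a$ is bosonic, and a $2\times2$ matrix algebra otherwise.
Different pairs commute up to sign.
Hence the ordered monomials $\psi^\alpha\eta^\beta$, with exponents at most $1$ at non-bosonic indices, form a basis of $\cC$, and so do the monomials $\eta^\beta\psi^\alpha$.

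The element $\psi_j\eta_i$ has the same brackets with $\psi_a,\eta_a$ as $x_j\pd_i$ has with $x_a,\pd_a$.
So $E_{ji}\mapsto\psi_j\eta_i$ defines a homomorphism $\cU\to\cC_0$, which is surjective.

\begin{defn}\label{defn:dR}
A \textit{de Rham module} is a graded $\cC$-module $S=\bigoplus S_j$ such that $\psi_a^2S=0$ whenever $\tau_a>1$.
Its \textit{differential} $d:T(S_j)\to T(S_{j+1})$ is the operator of order one with symbol $x_a\otimes v\mapsto\psi_av$.
\end{defn}

The condition on $\psi_a^2$ is automatic for $p>2$.
For any $\fg$-module $V$, the degree one part $W_1V$ of $W_{\geq1}T(V)$ is spanned by the elements
\begin{equation}\label{eq:W1}
\begin{aligned}
L_{x_ax_b\pd_i}v&=x_a\otimes E_{bi}v+\ep_{ab}\,x_b\otimes E_{ai}v,\\
L_{x_a^{(2)}\pd_i}v&=x_a\otimes E_{ai}v\qquad(\tau_a>1).
\end{aligned}
\end{equation}
The symbol of $d$ is a $\fg$-homomorphism that kills these elements. Hence $d$ is invariant.

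\begin{exa}\label{exa:forms}
The module $\Omega=\cC/\sum\cC\eta_a$ gives the usual de Rham complex, with $\psi_a=dx_a$.
For bosonic $a$, the elements $\psi_a^p$ and $\eta_a^p$ commute with all generators up to sign.
Let $I$ be the ideal generated by these $\psi_a^p$, and let $J$ be the ideal generated by these $\eta_a^p$.
The quotient $\Om=\Omega/I\Omega=\bigoplus\Om^j$ is a de Rham module killed by $I+J$.
It is simple, since any nonzero element is taken to a nonzero constant by a monomial in the $\eta_a$.
Comparing dimensions gives
\begin{equation}\label{eq:End}
\cC/(I+J)\cong\End\Om.
\end{equation}
In particular, each nonzero $\Om^j$ is an irreducible $\fg$-module.
We call $d:T(\Om^j)\to T(\Om^{j+1})$ the \textit{exterior differential}.
If $k=0$, then $\Om^j=\Lambda^j\cO_1$.
\end{exa}

\begin{exa}\label{exa:pseudo}
Assume that $\tau_a=1$ for some $a$. Then $a$ is bosonic. Fix $\ld\in\KK\setminus\FF_p$.
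Let $S$ have as a basis the pseudoforms $\psi_a^{\ld+j}\omega$, of degree $j+\deg\omega$, where $j\in\ZZ$ and $\omega$ is a monomial of $\Om$ not involving $\psi_a$.
Let $\psi_a$ and $\eta_a$ act by multiplication and differentiation.
For $b\neq a$, let $\psi_b$ and $\eta_b$ act on $\omega$, with the sign $(-\ep_{ab})^j$.
This is a de Rham module, and its differential is nonzero in each degree.

The basis vectors of a given degree have distinct joint eigenvalues for the $E_{bb}$ with $b\neq a$.
The elements $E_{ba}$ and $E_{ab}$ raise and lower the exponent of $\psi_b$ with nonzero coefficients.
So every graded component of $S$ is irreducible.
The eigenvalues of $E_{aa}$ lie outside $\FF_p$, so these components are not restricted, and they do not occur in the fibers of differential or integral forms.
For instance, for $p=2$ we obtain a family of operators over $\mathfrak{vect}(2;(1,1))$ between modules with two-dimensional fibers.
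\end{exa}

\subsection{Universality}
Let $Q$ be the quotient of the right $\cU$-module $\cO_1\otimes\cU$ by the submodule generated by all $x_a\otimes E_{bi}+\ep_{ab}\,x_b\otimes E_{ai}$.

\begin{lem}\label{lem:PBW}
The map $x_a\otimes w\mapsto\psi_aw$ induces an isomorphism $Q\to\cC_1$ of right $\cU$-modules.
\end{lem}
\begin{proof}
The map is well defined by the relations in $\cC$.
Give $Q$ the filtration induced from $\cU$.
In degree $s$, the associated graded module is spanned by the classes of the elements
\begin{equation}\label{eq:mono}
x_{a_0}\otimes E_{a_1i_1}\cdots E_{a_si_s}.
\end{equation}
Such a class changes at most by a sign if we exchange $a_0$ and $a_1$, or permute the factors $E$.
These operations generate all pairs of permutations of $(a_0,\ldots,a_s)$ and of $(i_1,\ldots,i_s)$.
So we may assume that both sequences are weakly increasing.

Let $p>2$.
If an even index occurs twice among the $a$'s, we move it to the positions $0$ and $1$ and see that the class is zero.
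If an even index occurs twice among the $i$'s, we move it to the positions $1$ and $2$.
As a function of $(a_0,a_1,a_2)$, the class is then super skew-symmetric in the first two arguments and supersymmetric in the last two, so it is zero.

Therefore $Q$ is spanned by those elements \eqref{eq:mono} in which both sequences are weakly increasing and repeat only bosonic indices.
Their images are $\pm\psi_{a_0}\cdots\psi_{a_s}\eta_{i_1}\cdots\eta_{i_s}$ plus shorter monomials, and hence form a basis of $\cC_1$.
\end{proof}

\begin{thm}\label{thm:one}
Let $V$ be any $\fg$-module.
There are a de Rham module $S$ generated by $S_0$ and a surjection $V\to S_0$ such that the invariant operators $T(V)\to T(U)$ of order one are exactly the compositions
\[
T(V)\to T(S_0)\xrightarrow{\ d\ }T(S_1)\xrightarrow{\ \varphi\ }T(U),\qquad\varphi\in\Hom_\fg(S_1,U).
\]
The operator determines $\varphi$.
\end{thm}
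\begin{proof}
Let $\widetilde S=\cC\otimes_\cU V$ and $S=\widetilde S/\sum_{\tau_a>1}\psi_a^2\widetilde S$.
This is a $\cC$-module, because each $\psi_a^2$ that occurs is zero or central.
By Lemma \ref{lem:PBW}, $\widetilde S_1$ is the quotient of $\cO_1\otimes V$ by the first family in \eqref{eq:W1}.
Since $\cC_{-1}=\sum\eta_i\cC_0$, we have $\psi_a^2\widetilde S_{-1}=\sum_i\psi_a\otimes E_{ai}V$, which accounts for the second family.
Hence $S_1=(\cO_1\otimes V)/W_1V$, and Lemma \ref{lem:symbol} applies.
\end{proof}

\section{Homomorphisms between tensor modules}
\subsection{Operators of higher order}
The action of $\fg$ on the fiber can be recovered from Lie derivatives and multiplications by functions.
Identities of this kind are familiar from the theory of modules with compatible actions of functions and vector fields (cf.~\cite{Sk,Bi}).
We need the following one.

\begin{lem}\label{lem:key}
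On any tensor module, for $f\in\cO$ and all $i,l$, we have
\[
L_{fx_l\pd_i}-\ep_{il}\,L_{f\pd_i}\circ x_l=fK_{li}.
\]
\end{lem}
\begin{proof}
Put $Y=fx_l\pd_i+\sum_j\ep_{jl}f_{,j}x_lE_{ji}$.
Since $(fx_l)_{,j}=\delta_{jl}f+\ep_{jl}f_{,j}x_l$, we have $L_{fx_l\pd_i}=Y+fE_{li}$.
Moving $x_l$ to the left gives $\ep_{il}L_{f\pd_i}\circ x_l=Y+\ep_{ii}\delta_{il}f$.
\end{proof}

\begin{cor}\label{cor:key}
Let $\sigma:T(V)\to U$ be a linear map that vanishes on $W_{\geq1}T(V)$.
Then $\sigma$ vanishes on $\cO_r\otimes KV$ and on $\pd_i\cO_{r+1}\otimes V$ for all $r\geq2$ and all $i$.
\end{cor}
\begin{proof}
For $f\in\cO_r$, both vector fields in Lemma \ref{lem:key} lie in $W_{\geq1}$. This gives the first claim.
For $h\in\cO_{r+1}$ we have $L_{h\pd_i}v=\ep_{ii}h_{,i}v+\sum_jh_{,j}K_{ji}v$, which gives the second.
\end{proof}

\begin{thm}\label{thm:high}
Let $V,U$ be any $\fg$-modules, and let $r\geq2$.
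There are no nonzero invariant operators $T(V)\to T(U)$ of order $r$ unless $r=|\tau|$.
In that case they are exactly the maps
\[
f\otimes v\mapsto\Bigl(\int f\Bigr)\varphi(v),
\]
where $\varphi:V/KV\to U^\fg$ is a linear map of the same parity as $x^{(\tau)}$.
\end{thm}
\begin{proof}
Every monomial other than $x^{(\tau)}$ is a partial derivative.
By Corollary \ref{cor:key}, the symbol factors through $\KK x^{(\tau)}\otimes V/KV$.
This is a trivial $\fg$-module, so its image lies in $U^\fg$.
The converse follows from the invariance of $\int$.
\end{proof}

\subsection{Irreducible fibers}
Theorems \ref{thm:one} and \ref{thm:high} describe $\Hom_W(T(V),T(U))$ for all $V$ and $U$.
The next theorem and Example \ref{exa:pseudo} give parts (1) and (2) of the main theorem.

\begin{thm}\label{thm:irr}
Let $V,U$ be irreducible, and let $D:T(V)\to T(U)$ be a nonzero invariant operator of positive order.
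Up to isomorphisms of the fibers, $D$ is $\int$ or the differential $T(S_0)\to T(S_1)$ of a de Rham module.
If $V$ is restricted, or if $\tau_a>1$ for all $a$, then $D$ is $\int$ or the exterior differential.
\end{thm}
\begin{proof}
If the order is at least $2$, then Theorem \ref{thm:high} gives $V=\Ber$, $U=\KK$ and $D=\int$.

Let the order be one, and take $S$ and $\varphi$ as in Theorem \ref{thm:one}.
Then $S_0=V$ and $\varphi$ is surjective. Put $Z=\ker\varphi$.
The submodule $\cC_{-1}Z$ of $V$ is zero, for otherwise $S_1=\cC_1\cC_{-1}Z\subset Z$.
Replacing $S$ by $S/\cC Z$, we get $S_0=V$, $S_1=U$ and $D=d$.
This proves the first statement.

For the second statement, suppose first that $\cC_{-1}U=0$.
Then $U$ is trivial, and $\eta_i\psi_l=-\ep_{il}K_{li}$ kills $V$, so $V=\Ber$.
The symbol maps the irreducible module $\cO_1\otimes\Ber$ onto $\KK$, so $n=1$.
If $\tau_1>1$, the second line of \eqref{eq:W1} forces the symbol to vanish.
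Thus $\tau_1=1$ and $D=\int$.

Now suppose that $\cC_{-1}U=V$. We claim that $I_0J_0V=0$.
For bosonic $a,b$, the image of $E_{ab}^p-\delta_{ab}E_{ab}$ in $\cC$ is $\psi_a^p\eta_b^p$.
As $(IJ)_0=\sum\cC_0\psi_a^p\eta_b^p$, the claim holds if $V$ is restricted.
If $\tau_a>1$ for all $a$, then either there are no bosonic indices, or $p=2$ and every $\psi_a^2$ kills $S$.
In both cases $IS=0$, and the claim holds again.

Since $V$ is a simple $\cC_0$-module, one of the ideals $I_0,J_0$ kills $V$.
The monomial basis shows that $\cC_e\subset I$ and $\cC_{-e}\subset J$ for large $e$.
Moreover $I_0^s\subset\cC_{ps}\cC_{-ps}$ and $J_0^s\subset\cC_{-ps}\cC_{ps}$.
So $I_0^s\subset J_0$ and $J_0^s\subset I_0$ for large $s$, and both ideals kill $V$.
By \eqref{eq:End}, $V\cong\Om^j$ for some $j$.

The submodule $(I+J)_1V$ of $U$ is killed by $\cC_{-1}$, and hence is zero.
Therefore the symbol of $D$ factors through
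\[
(\End\Om)_1\otimes_{(\End\Om)_0}\Om^j=\Om^{j+1}.
\]
This module is irreducible, so $D$ is the exterior differential.
\end{proof}

\section{Bilinear operators}
In this section $k=0$ and $p\geq5$, and all fibers are irreducible, hence finite dimensional.
The letter $q$ always denotes a power $p^s$ with $s\geq1$.
We first rewrite a bilinear operator as a trilinear form.
Vector fields vanishing at all three points then give functions that annihilate the form.
The result depends on how many of the three fibers are equal to $\Ber$.

\subsection{Trilinear forms}
Put $V_3=U^*\otimes\Ber$.
The pairing $\int\langle\ ,\ \rangle$ between $T(U)$ and $T(V_3)$ is invariant and perfect.
So the invariant operators $B:T(V_1)\otimes T(V_2)\to T(U)$ correspond to the invariant forms
\[
\Phi(s_1,s_2,s_3)=\int\langle B(s_1,s_2),s_3\rangle
\]
on $\cO^{\otimes3}\otimes V$, where now $V=V_1\otimes V_2\otimes V_3$.
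Permuting the arguments of $\Phi$ gives the duals of $B$ in the sense of Kirillov \cite{Ki}.
We write $E^s_{ji},K^s_{ji}$ for the operators on the factor $V_s$, and $z_s$ for the variables in the $s$th factor of $\cO^{\otimes3}$.

The rule $(z+z')^{(c)}=\sum_bz^{(b)}z'^{(c-b)}$ makes $\cO$ a Hopf algebra, so $f(z_{sl})$ is defined for $z_{sl}=z_s-z_l$.
Let $A\subset\cO^{\otimes3}$ be the subalgebra generated by all $f(z_{sl})$.
It is a copy of $\cO\otimes\cO$ in the variables $x=z_{13}$ and $y=z_{23}$.
Define $u:A\to V^*$ by
\[
u(G)(v)=\Phi\bigl(z_3^{(\tau)}G\otimes v\bigr).
\]
Since $z_3^{(\tau)}G(x,y)=z_3^{(\tau)}G(z_1,z_2)$, the map $u$ is the symbol of $B$.

The definition of $u$ does not change if $z_3^{(\tau)}$ is replaced by $z_1^{(\tau)}$ or $z_2^{(\tau)}$.
Indeed, $z_1^{(\tau)}=\sum_bx^{(b)}z_3^{(\tau-b)}$, and for $b\neq0$ the space $z_3^{(\tau-b)}A\otimes V$ lies in the image of some $L_{\pd_i}$.
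Thus $u$, and in particular the order $r$, is attached to $\Phi$ symmetrically in the three arguments.

By Lemma \ref{lem:symbol}, for $f\in\cO_{\geq2}$ and $G\in A$ we have
\begin{equation}\label{eq:inv}
\begin{aligned}
&u\bigl(f(x)\pd_i^xG+f(y)\pd_i^yG\bigr)\\
&\qquad+\sum_j\Bigl(u\bigl(\pd_jf(x)\,G\bigr)E^1_{ji}+u\bigl(\pd_jf(y)\,G\bigr)E^2_{ji}\Bigr)=0.
\end{aligned}
\end{equation}
If $V_1=\Ber$, the terms coming from the first factor add up to $u(\pd_i^x(f(x)G))$.

We write functionals on $A$ as truncated polynomials in $\xi,\zeta$, where $\xi^b\zeta^c$ is dual to $x^{(b)}y^{(c)}$.
Composition with $\pd_i^x$ or $\pd_i^y$ is then multiplication by $\xi_i$ or $\zeta_i$.
If $n=1$, then $E_{11}$ acts on $V_s$ by a scalar $\ld_s$, and $u\neq0$ implies $\ld_1+\ld_2+\ld_3+r=1$.

\subsection{The forms $\Theta_q$}\label{sec:theta}
The following operators were found in \cite{BoL}. For $q=5$ one gets the reduction of Grozman's exceptional operator.

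\begin{lem}\label{lem:theta}
Let $n=1$ and $q\leq p^{N_1}$.
There is an invariant trilinear form $\Theta_q$ on $T(\Ber)$ with symbol
\[
\theta_q=\frac{\xi^{q-1}-\zeta^{q-1}}{\xi+\zeta}.
\]
\end{lem}
\begin{proof}
Let $B:T(\Ber)^{\otimes2}\to\cO$ commute with $\pd$ and have symbol $\theta_q$.
Then $dB$ has symbol $\xi^{q-1}-\zeta^{q-1}$, which is $\fg$-equivariant.
It satisfies \eqref{eq:inv} for $G$ of positive degree, because $\cO_{\geq1}\cO_{\geq1}$ vanishes in degree $q$.
For $G=1$ the two contributions cancel.
Hence $dB$ is invariant.

Let $X\in W_e$ with $e\geq0$.
By induction on $e$, the map $L_XB-BL_X$ commutes with $\pd$.
Its symbol has degree $q-2-e$ and is annihilated by $\xi+\zeta$, so it is zero.
\end{proof}

Composing $\Theta_q$ with $d:\cO\to T(\Ber)$ in the first, second or third argument multiplies its symbol by $\xi$, $\zeta$ or $-\xi-\zeta$, respectively.

\begin{defn}
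An invariant trilinear form is \textit{standard} if it is a linear combination of forms of the following two kinds.
\begin{enumerate}
\item[(i)] $\bigl(\int s_j\bigr)\int\langle Ds_l,s_{l'}\rangle$, where $\{j,l,l'\}=\{1,2,3\}$, $V_j=\Ber$, and $D$ is an invariant linear operator.
\item[(ii)] $\Theta_q(D_1s_1,D_2s_2,D_3s_3)$, where $n=1$ and each $D_s$ is the identity or $d$.
\end{enumerate}
\end{defn}

\subsection{The annihilator}
Let $\cJ$ be the ideal $\{G\in A\mid u(GA)=0\}$.

\begin{lem}\label{lem:three}
For $g_1,g_2,g_3\in\cO_{\geq1}$, $G\in A$ and all $i$, we have
\[
\sum_{s=1}^3\sum_j(\pd_jg_s)(0)\;u\Bigl(G\prod_{l\neq s}g_l(z_{sl})\Bigr)K^s_{ji}=0.
\]
\end{lem}
\begin{proof}
Write $F(t)=\prod_sg_s(t-z_s)=\sum_\mu f_\mu(t)c_\mu$ with $f_\mu\in\cO$ and $c_\mu\in\cO^{\otimes3}$.
On each factor we have $L_{f\pd_i}=\pd_i\circ f+\sum_j(\pd_jf)K_{ji}$.
Since $F(z_s)=0$ for all $s$, it follows that
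\[
\sum_\mu L_{f_\mu\pd_i}\circ c_\mu=\sum_{s,j}(\pd_jF)(z_s)K^s_{ji}.
\]
Apply this operator to $z_3^{(\tau)}G\otimes v$, and use the invariance of $\Phi$.
\end{proof}

Put $e_s=1$ if $V_s=\Ber$, and $e_s=2$ otherwise.

\begin{cor}\label{cor:ann}
Let $\{s,l,l'\}=\{1,2,3\}$ and $V_s\neq\Ber$.
Then $g(z_{sl})h(z_{sl'})\in\cJ$ for $g\in\cO_{\geq e_l}$ and $h\in\cO_{\geq e_{l'}}$.
\end{cor}
\begin{proof}
Take $g_s=x_j$, $g_l=g$ and $g_{l'}=h$ in Lemma \ref{lem:three}.
Only the term with $K^s_{ji}$ survives, and $KV_s=V_s$.
\end{proof}

We also need to know which monomials are products.

\begin{lem}\label{lem:Lucas}
\begin{enumerate}
\item[(a)] A monomial of degree at least $3$ lies in $\cO_{\geq2}\cO_{\geq1}$ unless it is some $x_a^{(q)}$.
\item[(b)] A monomial of degree at least $4$ lies in $\cO_{\geq2}\cO_{\geq2}$ unless it is some $x_a^{(q)}$ or $x_a^{(q)}x_b$.
\item[(c)] A monomial $x^{(c)}\neq x^{(\tau)}$ of degree at least $2$ lies in $\sum_i\pd_i(\cO_{\geq2}\cO_{\geq1})$ unless $n=1$ and $c=q-1$ with $q<p^{N_1}$.
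\end{enumerate}
\end{lem}
\begin{proof}
By Lucas's theorem, each monomial is a nonzero multiple of a product of factors $x_a$ and $x_a^{(q)}$. This gives (a) and (b).
For (c), choose $i$ with $c_i<\tau_i$.
Then $x^{(c)}$ is the image under $\pd_i$ of a monomial, and (a) applies unless $x^{(c)}=x_i^{(q-1)}$.
In that case, if $n\geq2$, we have $x^{(c)}=\pd_j(x^{(c)}x_j)$ for $j\neq i$.
\end{proof}

\subsection{Forms with a fiber equal to $\Ber$}
From now on $\Phi$ is a nonzero invariant form of order $r\geq4$.

\begin{lem}\label{lem:oneBer}
If exactly one fiber is $\Ber$, then $\Phi$ is standard.
\end{lem}
\begin{proof}
Let $V_1=\Ber$.
For $g\in\cO_{\geq1}$ and $h\in\cO_{\geq2}$, Corollary \ref{cor:ann} shows that $\cJ$ contains $g(x)h(y)$ and $g(y-x)h(y)$, and hence $g(y)h(y)$.
So $u=\pi+\rho+\pi'$, with components of bidegrees $(r,0)$, $(r-1,1)$ and $(0,r)$ in $(x,y)$.
By Lemma \ref{lem:Lucas}(a), $\pi'$ is supported on the monomials $y_a^{(q)}$.
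Taking $G=g(x)y_b$ in \eqref{eq:inv} gives
\[
\rho\bigl(\pd_i(fg)(x)\,y_b\bigr)=0\qquad(f\in\cO_{\geq2},\ g\in\cO_{\geq1}).
\]

Suppose that we are not in the case $n=1$, $r=q<p^{N_1}$.
By Lemma \ref{lem:Lucas}(c), $\rho$ is supported on the monomials $x^{(\tau)}y_b$.
Now \eqref{eq:inv} with $f=x_a^{(q)}$ and $G=y_i$ reads $u(y_a^{(q)})=0$, so $\pi'=0$.
If $\rho\neq0$, then $r=|\tau|+1$, and so $\pi=0$.
If $\rho=0$, then \eqref{eq:inv} with $G=1$ shows that $\pi$ is supported on $x^{(\tau)}$.
In both cases $B(s_1,s_2)=(\int s_1)Ds_2$ for a linear map $D$.
It is invariant because $B$ and $\int$ are.

Finally let $n=1$ and $r=q<p^{N_1}$, and write $u=c_0\xi^q+c_1\xi^{q-1}\zeta+c_2\zeta^q$.
Apply \eqref{eq:inv} to the pairs $(f,G)=(x^{(q)},x)$, $(x^{(q)},y)$ and $(x^{(2)},x^{(q-1)})$.
We get $c_0=0$, $c_1+c_2=0$ and $\ld_2c_1=0$.
Hence $\ld_2=\ld_3=0$ and $u=c_1\zeta(\xi+\zeta)\theta_q$.
\end{proof}

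\begin{lem}\label{lem:twoBer}
If at least two fibers are $\Ber$, then $\Phi$ is standard.
\end{lem}
\begin{proof}
Let $V_1=V_2=\Ber$, and suppose first that $V_3\neq\Ber$.
By Corollary \ref{cor:ann}, $u=\pi+\pi'$ with components of bidegrees $(r,0)$ and $(0,r)$.
Taking $G=g(x)$ or $G=g(y)$ with $g\in\cO_{\geq1}$ in \eqref{eq:inv}, we see that both components vanish on $\pd_i(\cO_{\geq2}\cO_{\geq1})$.
Lemma \ref{lem:Lucas}(c) leaves two possibilities.
The first is that $r=|\tau|$ and
\begin{equation}\label{eq:two}
B(s_1,s_2)=\Bigl(\int s_1\Bigr)\varphi(s_2)+\Bigl(\int s_2\Bigr)\varphi'(s_1).
\end{equation}
Here $\varphi,\varphi'\in\Hom_\fg(\Ber,U)$, because $\fg$ preserves the bidegree.
The second is that $n=1$ and $r=q-1$ with $q<p^{N_1}$.
Then \eqref{eq:inv} with $f=x^{(q)}$ and $G=1$ shows that $u$ is a multiple of $\xi^{q-1}-\zeta^{q-1}=(\xi+\zeta)\theta_q$, and $\ld_3=0$.

Now let $V_3=\Ber$, so that $B$ takes values in $\cO$.
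If $dB=0$, then the values of $B$ are constants, and $\Phi=B(s_1,s_2)\int s_3$ is of kind (i).
Otherwise the previous paragraph applies to $dB$, whose target is $T(\cO_1)$.
Since $\Hom_\fg(\Ber,\cO_1)=0$ for $n\geq2$, we get $n=1$ and
\[
(\xi+\zeta)u=c\,\xi^{q-1}+c'\zeta^{q-1}\quad\text{for some }q\leq p^{N_1}.
\]
No truncation occurs in degree $q-1$.
Setting $\zeta=-\xi$ gives $c'=-c$, so $u=c\,\theta_q$.
\end{proof}

\subsection{Forms with no fiber equal to $\Ber$}
In this case Corollary \ref{cor:ann} gives
\begin{equation}\label{eq:sq}
h(z_{sl})h'(z_{sl'})\in\cJ\qquad\text{for }h,h'\in\cO_{\geq2},\ \{s,l,l'\}=\{1,2,3\}.
\end{equation}

\begin{lem}\label{lem:four}
If no fiber is $\Ber$, then $r\neq4$.
\end{lem}
\begin{proof}
Suppose that $r=4$.
Put $\va=z_{23}$, $\vb=z_{31}$ and $\vc=z_{12}$, so that $\va+\vb+\vc=0$.
Define
\[
R_1(\alpha\beta\gamma\nu)=u(\va_\alpha\va_\beta\vb_\gamma\vc_\nu),
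\]
and define $R_2,R_3$ by permuting $\va,\vb,\vc$ cyclically.
By \eqref{eq:sq},
\begin{equation}\label{eq:R}
R_1(\alpha\beta\gamma\nu)=-u(\va_\alpha\va_\beta\va_\nu\vb_\gamma)=-u(\va_\alpha\va_\beta\va_\gamma\vc_\nu).
\end{equation}
Hence each $R_s$ is symmetric in its four indices, and $R_1+R_2+R_3=0$.
As $p\geq5$, the space $A_4$ is spanned by products of components of $\va$ and $\vb$.
By \eqref{eq:sq} and \eqref{eq:R}, the tensors $R_s$ therefore determine $u$.
We shall show that they vanish.

Apply Lemma \ref{lem:three} with $g_1=x_\alpha$, $g_2=x_\beta$, $g_3=x_\gamma x_\nu$ and $G=\va_\mu$.
This gives
\begin{equation}\label{eq:RK}
R_2(\beta\gamma\nu\mu)K^1_{\alpha i}+R_1(\alpha\gamma\nu\mu)K^2_{\beta i}=0,
\end{equation}
and the same holds after a cyclic permutation of $1,2,3$.
If $n=1$, the $K^s_{11}$ are nonzero scalars, and any two of the three ratios $R_s/K^s_{11}$ add up to zero. So they all vanish.

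Let $n\geq2$.
The first term of \eqref{eq:RK} is symmetric in $\beta,\gamma,\nu,\mu$ and the second in $\alpha,\gamma,\nu,\mu$.
So both are symmetric in all five indices.
Hence $R_s(\alpha_1\cdots\alpha_4)K^l_{\alpha_0i}$ is symmetric in $\alpha_0,\ldots,\alpha_4$ for $s\neq l$, and also for $s=l$ because $\sum R_s=0$.

The vector field $x_{\alpha_0}\pd_i$ acts on $z_3^{(\tau)}$ by $-\delta_{i\alpha_0}$, and on $V$ by $\sum_lK^l_{\alpha_0i}+3\delta_{i\alpha_0}$.
So the invariance of $\Phi$ under this field reads
\[
\delta_{i\alpha_0}R_1(\alpha_1\cdots\alpha_4)
=-\sum_{t=0}^4\delta_{i\alpha_t}R_1(\alpha_0\cdots\widehat{\alpha}_t\cdots\alpha_4)
-\sum_lR_1(\alpha_1\cdots\alpha_4)K^l_{\alpha_0i}.
\]
The right hand side is symmetric in $\alpha_0,\ldots,\alpha_4$, and hence so is the left hand side.
Choose $\alpha_0=i\neq\alpha_1$ and exchange $\alpha_0$ with $\alpha_1$. We get $R_1=0$.
In the same way $R_2=R_3=0$, which contradicts $\Phi\neq0$.
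\end{proof}

\begin{lem}\label{lem:five}
If no fiber is $\Ber$ and $r\geq5$, then $\Phi$ is standard.
\end{lem}
\begin{proof}
Let $h,h'\in\cO_{\geq2}$ be homogeneous.
Apply Lemma \ref{lem:three} with $g_1=x_j$, $g_2=x_b$, $g_3=h$ and $G=h'(x)$.
The term with $K^2$ vanishes by \eqref{eq:sq}, so $u\bigl((hh')(x)\,(x_b-y_b)\bigr)=0$.
Exchanging the first and third arguments of $\Phi$ gives
\begin{equation}\label{eq:hhy}
u\bigl((hh')(x)\,y_b\bigr)=0.
\end{equation}
Next let $\deg h+\deg h'=r$. We may assume that $\deg h'\geq3$.
Expand $u\bigl(h(x)h'(x-y)\bigr)=0$ in $y$.
By \eqref{eq:sq} and \eqref{eq:hhy} only the first term survives, so $u\bigl((hh')(x)\bigr)=0$.
The same statements hold with $x$ and $y$ exchanged.

By \eqref{eq:sq} and Lemma \ref{lem:Lucas}(b), $u$ is therefore supported on monomials $x_a^{(q)}H$ and $y_a^{(q)}H$ with $\deg H=r-q\leq2$.
The power $q$ is determined by $r$.
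Fix $a$ with $q<p^{N_a}$, and for $H\in A_{r-q}$ put
\[
w(H)=u(x_a^{(q)}H),\qquad w'(H)=u(y_a^{(q)}H).
\]
Apply \eqref{eq:inv} with $f=x_a^{(q)}$ and a monomial $G$ of degree $r-q+1\leq3$.
Each of $x_a^{(q-1)}G$ and $y_a^{(q-1)}G$ is either zero or a monomial whose exponents are all less than $q$, so $u$ kills it.
Thus
\[
\xi_iw+\zeta_iw'=0\quad\text{for all }i,
\]
and no truncation occurs in these degrees.
If $n\geq2$, then $w$ and $w'$ are annihilated by $\xi_1\zeta_2-\xi_2\zeta_1$ in the polynomial ring.
They vanish for every $a$, which contradicts $u\neq0$.

So $n=1$, $w=\zeta P$ and $w'=-\xi P$, where $P$ is homogeneous of degree at most $1$.
This means that $u=(\xi^q\zeta-\xi\zeta^q)P$.
By \eqref{eq:sq}, the coefficients of $\xi^q\zeta^2$ and $\xi^2\zeta^q$ vanish, so $P$ is a constant.
Now \eqref{eq:inv} with $f=x^{(2)}$ and $G=x^{(q)}$ or $y^{(q)}$ gives $\ld_2=\ld_1=0$, and hence $\ld_3=0$.
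As $u=P\,\xi\zeta(\xi+\zeta)\theta_q$, the form is of kind (ii).
\end{proof}

Lemmas \ref{lem:oneBer}--\ref{lem:five} cover all cases, and Theorem \ref{thm:irr} lists the operators $D$ that can occur in (i).
This proves part (3) of the main theorem.

\begin{thm}\label{thm:bi}
Let $k=0$ and $p\geq5$.
Every invariant trilinear form of order $r\geq4$ on tensor modules with irreducible fibers is standard, with each $D$ equal to the identity, $d$ or $\int$.
In particular, for $n\geq2$ the order of a nonzero invariant bilinear operator lies in
\[
\{0,\ 1,\ 2,\ 3,\ |\tau|,\ |\tau|+1,\ 2|\tau|\}.
\]
\end{thm}

\section{Natural operators on smooth varieties}
\subsection{Formulation of the problem}
In this section $X$ runs over the smooth $n$-dimensional varieties over $\KK$, and fibers are finite dimensional rational $GL_n$-modules.
Let $T_X(V)$ be the sheaf of sections of the tensor bundle with fiber $V$.
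We normalize it so that the module $\cO_1$ of linear forms gives $\Omega^1_X$, and we put $\det=\Lambda^n\cO_1$.
A \textit{natural operator} is a family of differential operators $T_X(V)\to T_X(U)$, in the sense of Grothendieck, that commutes with pull-back along \'etale maps.
Homomorphisms of fibers give the \textit{bundle maps}.

Let $F:X\to X'$ be the relative Frobenius morphism.
A rational module with trivial action of $\fg$ is a Frobenius twist $E^{(1)}$ (cf.~\cite{Ja}).
The sheaf $T_X(E^{(1)})=F^*T_{X'}(E)$ carries a canonical flat connection.
So we have the following maps, which commute with \'etale pull-backs (cf.~\cite[Theorems 5.1 and 7.2]{Ka}):
\begin{enumerate}
\item the inclusion $\iota:T_{X'}(E)\to T_X(E^{(1)})$ of the horizontal sections;
\item the differential $d:T_X(\Lambda^j\cO_1\otimes E^{(1)})\to T_X(\Lambda^{j+1}\cO_1\otimes E^{(1)})$;
\item the surjective Cartier operator $C:T_X(\det\otimes E^{(1)})\to T_{X'}(\det\otimes E)$.
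\end{enumerate}
On $\Aff^n$ the map $C$ sends $x^b$ to $x'^c$ if $b_i=pc_i+p-1$ for all $i$, and kills the other monomials.

\subsection{Classification}
By translation invariance, a natural operator has constant coefficients on $\Aff^n$.
It is determined by its symbol $\sigma:\KK[x]\otimes V\to U$, which is $GL_n$-equivariant.
Decomposing $V$ and $U$ under the scalar matrices, we may assume that $\sigma$ is concentrated in one degree $r$.

\begin{thm}\label{thm:var}
Let $D:T_X(V)\to T_X(U)$ be a nonzero natural operator of order $r$.
\begin{enumerate}
\item[(a)] Let $r\geq2$, and write $V/KV=\det\otimes E^{(1)}$ and $U^\fg=H^{(1)}$.
There is a unique natural operator $D':T_{X'}(\det\otimes E)\to T_{X'}(H)$ such that $D=\iota\circ D'\circ C$, where the evident bundle maps are omitted.
Its order $r'$ satisfies $r=n(p-1)+pr'$.
\item[(b)] If $r=1$, then $D$ is a composition of bundle maps with the differential of a $GL_n$-equivariant graded $\cC$-module.
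For $p>2$ this differential is a direct sum of operators of type {\rm(2)}.
\end{enumerate}
The orders of nonzero natural operators are exactly the numbers $n(p^s-1)$ and $n(p^s-1)+p^s$ with $s\geq0$.
\end{thm}
\begin{proof}
Here we replace $\cO$ by $\KK[x]$, and $W$ by the Lie algebra of polynomial vector fields.
For $f\in\KK[x]_{\geq2}$, the substitution $x_i\mapsto x_i+tf$ is \'etale near the origin and acts on jets polynomially in $t$.
Differentiating at $t=0$ shows that $\sigma$ vanishes on $W_{\geq1}T(V)$.

(a) Lemma \ref{lem:key} and Corollary \ref{cor:key} hold for $\KK[x]$ with the same proofs.
So $\sigma$ factors through
\[
\Bigl(\KK[x]\big/\sum_i\pd_i\KK[x]\Bigr)\otimes V/KV.
\]
The first factor has as a basis the $x^b$ with all $b_i\equiv-1\pmod p$.
Since $x_j\pd_ig=\pd_i(x_jg)-\delta_{ij}g$, the tensor product is a trivial $\fg$-module, and $\sigma$ takes values in $U^\fg$.

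Let $D'$ be the constant coefficient operator with symbol
\[
x'^c\otimes v\mapsto\sigma\bigl(x^{pc+(p-1,\ldots,p-1)}\otimes v\bigr).
\]
On $\Aff^n$, the operators $D$ and $\iota D'C$ are translation invariant and have the same symbol, so they are equal.
Differential operators extend uniquely along \'etale maps, so the equality holds on every \'etale chart.
As $C$ is surjective and $\iota$ is injective, $D$ determines $D'$ on each chart.
Hence $D'$ is independent of the chart and commutes with \'etale pull-backs.
It is natural because $X\mapsto X'$ is an equivalence of categories.

(b) A coordinate change tangent to the identity acts on $1$-jets of sections by $1+L_Y$, where $Y\in W_1$ is its quadratic part.
So a $GL_n$-equivariant symbol of degree one defines a natural operator if and only if it kills $W_1V$.
Now $W_1V$ is spanned by the first family in \eqref{eq:W1} alone.
By Lemma \ref{lem:PBW}, $(\cO_1\otimes V)/W_1V=S_1$ for $S=\cC\otimes_\cU V$.
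The group $GL_n$ acts diagonally on $S$, and the derived action is the one through $\fg\to\cC$.
This gives the factorization.

If $p>2$, then $\cC=\End(\Lambda\cO_1)$ by \eqref{eq:End}.
So $S=\Lambda\cO_1\otimes S'$, where $S'$ is the common kernel of the $\eta_a$.
Since $\fg$ kills $S'$, each graded component of $S'$ is a Frobenius twist, and (b) follows.

Iterating (a) shows that $r$ has one of the stated forms.
Conversely, $\iota D'C$ is a nonzero natural operator whenever $D'$ is.
Starting from the identity or from $d$, we obtain all of these orders.
\end{proof}

\end{document}
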